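# Biaccessible points of Julia sets: a short proof by Lebesgue differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakeri proved that the biaccessible points of a locally connected quadratic Julia set have Brolin measure zero, except for $z^2-2$. We give a one-page proof. Since external rays do not cross, the pairing of their angles is monotone, and hence differentiable almost everywhere. Magnifying at one point of differentiability forces the Riemann map to be $\zeta+1/\zeta$. The argument works in every degree, and a short supplement removes local connectivity.

## 1. The theorem, earlier proofs, and what is new

A point of a connected polynomial Julia set is *biaccessible* if at least two external rays land at it. The *Brolin measure* is the image of Lebesgue measure on the circle of angles under the landing map.

**Theorem 1** (Zakeri [Za]). *Suppose that the Julia set $J$ of $f(z)=z^2+c$ is locally connected. Then the biaccessible points of $J$ have Brolin measure zero, unless $c=-2$, in which case they have measure one.*

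**Theorem 2** (Smirnov [Sm], Zdunik [Zd2]). *Let $f$ be a polynomial of degree $d\ge2$ with connected Julia set $J$. Then the biaccessible points of $J$ have Brolin measure zero, unless $J$ is a straight segment.*

### Earlier proofs

- Zakeri uses regulated trees in the filled Julia set, the Fatou–Sullivan description of Fatou components, and a modification of $f$ inside those components. After ten lemmas, he concludes with a measure estimate along the critical orbit.
- Smirnov and Zdunik each proved Theorem 2. Smirnov's proof uses Beurling's estimates for harmonic measure and Zdunik's rigidity theorem [Zd1].
- Meerkamp and Schleicher [MS] proved more: the biaccessible angles have Hausdorff dimension less than $1$ unless $J$ is a segment. Theirs is the simplest earlier proof that I know. It quotes [Zd2, Lemma 2] to show that a Julia set with exactly two endpoints is a segment. When there are at least three endpoints, it counts "narrow" preimages of three ray pairs by tracking critical values, and then applies a covering estimate.
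- For quadratics, Bruin and Schleicher [BS] obtain explicit dimension bounds from kneading sequences. Haßler and Schleicher [HS, Proposition 4.3] prove the symbolic counterpart that only one kneading sequence has core entropy $\log2$. Deducing Theorem 1 from this requires the theory relating kneading sequences and core entropy to landing rays.

### What is new

The contribution is the proof, not the statements. The proof of Theorem 1 in §3 uses only the textbook facts in §2 and two theorems of Lebesgue:

- almost every point of a measurable set is a density point of that set;
- a monotone function has a finite derivative almost everywhere.

It uses no trees, Fatou components, critical orbits, symbolic dynamics, counting of preimages, or harmonic measure estimates. It has no case analysis, and the exceptional polynomial comes out of the computation. Section 4 proves Theorem 2 by the same method and is not needed for Theorem 1. The dimension bound of [MS] is not reproved here.

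Magnifying at a point of differentiability is a classical device in rigidity theory, familiar from Mostow's theorem; for expanding circle maps compare Shub and Sullivan [SS]. The non-crossing of rays is the basis of Thurston's laminations [Th]. A topological relative of our argument is [Lu, Proposition 4.3]: an invariant lamination whose gaps are not dense consists of parallel chords. I know [Sm] and [Zd2] through their abstracts and the account in [MS], so I cannot exclude that individual steps below also occur there.

## 2. Standard facts

The background can be found in [Mi, §§9, 17, 18]. Let $f$ be a monic polynomial of degree $d\geq 2$ with connected Julia set $J$ and filled Julia set $K$. For Theorem 1 take $d=2$. Connectedness is then automatic, because a disconnected quadratic Julia set is a Cantor set, which is not locally connected.

Böttcher's theorem gives a conformal isomorphism $\psi:\{|\zeta|>1\}\to\mathbb C\setminus K$ with
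$$
\psi(\zeta^d)=f(\psi(\zeta)),\qquad \psi(\zeta)=\sum_{k\in\mathbb Z} b_k\zeta^k,\qquad b_1=1,\quad b_k=0\ \ (k\ge2).
$$
For $t\in\mathbb R$, the ray $R_t=\{\psi(re^{2\pi it}):r>1\}$ *lands* at $\gamma(t)=\lim_{r\downarrow1}\psi(re^{2\pi it})$ if this limit exists. Almost every ray lands, by Fatou's theorem. If $J$ is locally connected, then every ray lands and $\gamma:\mathbb R\to J$ is continuous, by Carathéodory's theorem.

The $1$-periodic function $\gamma$ has three properties.

**(A) Invariance.** If $\gamma(t)=\gamma(s)$, then $\gamma(d^nt)=\gamma(d^ns)$ for all $n\ge0$. Indeed, $\gamma(dt)=f(\gamma(t))$.

**(B) Fourier coefficients.** We have $\int_0^1\gamma(t)e^{-2\pi ikt}\,dt=b_k$. Indeed, the same integral with $\psi(re^{2\pi it})$ in place of $\gamma(t)$ equals $b_kr^k$, and bounded convergence applies as $r\downarrow1$.

**(C) Rays do not cross.** Suppose that $\gamma(t)=\gamma(s)$ and $\gamma(t')=\gamma(s')$, and that $t',s'$ lie in different components of $(\mathbb R/\mathbb Z)\setminus\{t,s\}$. Then $\gamma(t')=\gamma(t)$. Indeed, the Jordan curve $R_t\cup R_s\cup\{\gamma(t),\infty\}$ separates $R_{t'}$ from $R_{s'}$, so it contains their common landing point. It meets $J$ only at $\gamma(t)$.

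Let
$$
\mathcal B=\{t\in\mathbb R:\ \gamma(t)=\gamma(s)\text{ for some }s\in(t,t+1)\}
$$
be the set of biaccessible angles. The Brolin measure of the set of biaccessible points is $|\mathcal B\cap[0,1]|$, where $|\cdot|$ denotes Lebesgue measure.

## 3. Proof of Theorem 1

If $c=-2$, then $\psi(\zeta)=\zeta+1/\zeta$ and $\gamma(t)=2\cos2\pi t$. Every $t\notin\frac12\mathbb Z$ is then biaccessible, so the measure is one. It remains to assume $|\mathcal B|>0$ and prove that $c=-2$.

### Step 1. A monotone pairing

The set $\mathcal B$ is the union of the countably many compact sets
$$
E=\{t\in I:\gamma(t)\in\gamma(I')\},\qquad I=[p,q],\quad I'=[p',q'],
$$
where $p<q<p'<q'<p+1$ are rational. Fix one with $|E|>0$.

For each point of $\gamma(I')$, choose one angle in $I'$ whose ray lands there. For $t\in E$, let $g(t)$ be the angle chosen for the point $\gamma(t)$. Thus
$$
\gamma(g(t))=\gamma(t)\qquad(t\in E). \tag{1}
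$$

The function $g$ is non-increasing. For if $t<t'$ and $g(t)<g(t')$, then $t<t'<g(t)<g(t')<t+1$. By (C) we get $\gamma(t)=\gamma(t')$, and hence $g(t)=g(t')$, a contradiction.

Extend $g$ to a non-increasing function $I\to I'$ by setting $g(t)=\sup\{g(t'):t'\in E,\ t'\ge t\}$, with $\sup\emptyset=p'$.

### Step 2. Magnification

By Lebesgue's two theorems, some $t_0\in E$ is a density point of $E$ at which $g$ has a finite derivative $g'(t_0)=-a\le0$. Fix a subsequence of the integers $n$ along which
$$
d^nt_0\to u,\qquad d^ng(t_0)\to v\pmod 1 .
$$

Let $x\in\mathbb R$. Since $t_0$ is a density point, the distance from $t_0+d^{-n}x$ to $E$ is $o(d^{-n})$. So there are $t_n\in E$ with
$$
d^n(t_n-t_0)\to x,\qquad\text{and hence}\qquad d^n\bigl(g(t_n)-g(t_0)\bigr)\to-ax .
$$
By (1) and (A), $\gamma(d^nt_n)=\gamma(d^ng(t_n))$. Pass to the limit along the subsequence. Since $\gamma$ is continuous, we obtain
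$$
\gamma(u+x)=\gamma(v-ax)\qquad\text{for all }x\in\mathbb R. \tag{2}
$$

### Step 3. Reading off the polynomial

Since $b_1=1$, (B) shows that every period $T$ of $\gamma$ satisfies $e^{2\pi iT}=1$. So the periods of $\gamma$ are exactly the integers. In particular $\gamma$ is not constant, so $a>0$. The left side of (2) has least positive period $1$, and the right side has least positive period $1/a$. Hence $a=1$, and
$$
\gamma(t)=\gamma(w-t),\qquad w=u+v .
$$
Taking Fourier coefficients gives $b_{-k}=\omega^kb_k$, where $\omega=e^{2\pi iw}$. Since $b_1=1$ and $b_k=0$ for $k\ge2$, it follows that
$$
\psi(\zeta)=\zeta+b_0+\omega/\zeta . \tag{3}
$$

For $f(z)=z^2+c$, the equation $\psi(\zeta^2)=f(\psi(\zeta))$ now reads
$$
\zeta^2+b_0+\omega\zeta^{-2}=(\zeta+b_0+\omega\zeta^{-1})^2+c .
$$
The coefficient of $\zeta$ gives $b_0=0$. The coefficient of $\zeta^{-2}$ gives $\omega=\omega^2$, so $\omega=1$. The constant term then gives $c=-2$. $\qquad\blacksquare$

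## 4. Removing local connectivity: proof of Theorem 2

After an affine conjugacy, $f$ is monic. Now $\gamma$ is only a bounded Borel function, defined on a Borel set of full measure. In place of continuity we use the theorem of F. and M. Riesz [Mi, §17]: *the angles of the rays landing at any one point form a null set.*

The construction of $g$ in Step 1 used neither continuity nor the measure of $E$. It also shows that each set $E$ is Borel, because the extended function $g$ is monotone and
$$
E=\{t\in I:\ R_t\text{ and }R_{g(t)}\text{ land at the same point}\}.
$$
Thus $\mathcal B$ is Borel. Assume $|\mathcal B|>0$, and choose $E,g,t_0,a,u,v$ and the subsequence as in §3. We show that (2) holds for almost every $x$.

**Claim 1.** *Almost every angle belongs to $\mathcal B$.*

The function $t-g(t)$ is strictly increasing and bounded on $I$. So for each $n$, only finitely many $t\in E$ satisfy $d^nt\equiv d^ng(t)\pmod1$. For every other $t\in E$, (1) and (A) give $d^nt\in\mathcal B$. Since $\mathcal B$ is $1$-periodic and $t_0$ is a density point of $E$,
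$$
|\mathcal B\cap[0,1]|\ \ge\ d^n\,\bigl|E\cap[t_0,t_0+d^{-n}]\bigr|\ \longrightarrow\ 1 .
$$

**Claim 2.** *If $u+x\in\mathcal B$, then $\gamma(u+x)=\gamma(v-ax)$.*

Put $y=u+x$, and choose $s\in(y,y+1)$ with $\gamma(s)=\gamma(y)$. It suffices to show that $v-ax$ is congruent to $y$ or $s$ modulo $1$.

Suppose not. The points $y,s$ cut $\mathbb R/\mathbb Z$ into two open arcs. Let $V$ be the one containing $v-ax$, and let $U$ be the other. Since $u+x$ is an endpoint of $U$, there is a nondegenerate compact interval $X$ near $x$ such that
$$
u+X\subset U,\qquad v-aX\subset V\pmod 1 .
$$

Let $E_n=E\cap(t_0+d^{-n}X)$. Since $t_0$ is a density point, $|E_n|>0$ for all large $n$. Since $g'(t_0)=-a$,
$$
d^n\bigl(g(t_0+d^{-n}\xi)-g(t_0)\bigr)\to-a\xi\qquad\text{uniformly for }\xi\in X .
$$
Hence, for large $n$ in the subsequence, every $t\in E_n$ satisfies $d^nt\in U$ and $d^ng(t)\in V$ modulo $1$. The rays at these two angles land together by (1) and (A). By (C), they land at $\gamma(y)$. So $\gamma$ is constant on the set $d^nE_n$, which has positive measure. This contradicts the Riesz theorem and proves Claim 2.

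By the two claims, (2) holds almost everywhere. The derivation of (3) from (2) is unchanged when periods and identities are understood almost everywhere. The map (3) sends $\{|\zeta|>1\}$ onto the complement of the segment $b_0+e^{\pi iw}[-2,2]$. Therefore $J$ is that segment. $\qquad\blacksquare$

## References

[BS] H. Bruin and D. Schleicher, *Hausdorff dimension of biaccessible angles for quadratic polynomials*, arXiv:1205.2544.

[HS] M. Haßler and D. Schleicher, *Hölder continuity of core entropy for non-recurrent quadratic polynomials*, arXiv:2403.18109.

[Lu] Y. Luo, *On the inhomogeneity of the Mandelbrot set*, arXiv:1808.10408.

[MS] P. Meerkamp and D. Schleicher, *Hausdorff dimension and biaccessibility for polynomial Julia sets*, Proc. Amer. Math. Soc. **141** (2013), 533–542.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[SS] M. Shub and D. Sullivan, *Expanding endomorphisms of the circle revisited*, Ergodic Theory Dynam. Systems **5** (1985), 285–289.

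[Sm] S. Smirnov, *On supports of dynamical laminations and biaccessible points in polynomial Julia sets*, Colloq. Math. **87** (2001), 287–295.

[Th] W. Thurston, *On the geometry and dynamics of iterated rational maps*, in *Complex Dynamics: Families and Friends* (D. Schleicher, ed.), A K Peters, 2009.

[Za] S. Zakeri, *Biaccessibility in quadratic Julia sets I: The locally-connected case*, arXiv:math/9801148. See also *Biaccessibility in quadratic Julia sets*, Ergodic Theory Dynam. Systems **20** (2000), 1859–1883.

[Zd1] A. Zdunik, *Parabolic orbifolds and the dimension of the maximal measure for rational maps*, Invent. Math. **99** (1990), 627–649.

[Zd2] A. Zdunik, *On biaccessible points in Julia sets of polynomials*, Fund. Math. **163** (2000), 277–286.
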